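\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\title{\bf Radial symmetry for higher order fractional Hardy--H\'enon equations up to and beyond the Sobolev exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider nonnegative, possibly singular, solutions of
$$(-\Delta)^\sigma u=|x|^{-\alpha}u^p\quad\text{in }\R^n\setminus\{0\},\qquad 0<\sigma<\tfrac n2,\quad \alpha<2\sigma,\quad p\ge\tfrac{n-\alpha}{n-2\sigma}.$$
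H.~Yang proved their radial symmetry for $\alpha\ge0$ and $p\le\frac{n+2\sigma-\alpha}{n-2\sigma}$. We prove it for every order and every $\alpha$, of either sign, when $p\le\frac{n+2\sigma-2}{n-2\sigma}$. Outside the conformally invariant case, we prove it for all $p\le\frac{n+2\sigma}{n-2\sigma}$ if $\sigma\le2$, or $n\le2\sigma+4$, or $-2\le\alpha\le4$. These results need no decay or energy assumption. For $\alpha\ge0$ and solutions with the scale invariant decay at infinity, the last range extends to $p\le\frac{n-1+2\sigma}{n-1-2\sigma}$, the endpoint being excluded when $\alpha=0$. The last two exponents are optimal among those independent of $\alpha$.
\end{abstract}

\section{Introduction and main results}

Solutions of semilinear equations in the punctured space are the models for isolated singularities, and their classification usually starts from radial symmetry. This paper concerns the symmetry problem for
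\begin{equation}\label{eq}
(-\Delta)^\sigma u=|x|^{-\alpha}u^p\qquad\text{in }\R^n\setminus\{0\}
\end{equation}
under the standing assumptions
\begin{equation}\label{standing}
n\ge2,\qquad 0<\sigma<\frac n2,\qquad \alpha<2\sigma,\qquad p\ge\frac{n-\alpha}{n-2\sigma}.
\end{equation}
As in \cite{Y}, a \emph{solution} is a nonnegative $u\in C(\R^n\setminus\{0\})$ with $\int u(1+|x|)^{-n-2\sigma}dx<\infty$ which satisfies \eqref{eq} against test functions in $C_c^\infty(\R^n\setminus\{0\})$. We write
$$k=\frac{n-2\sigma}2,\quad \beta=\frac{2\sigma-\alpha}{p-1},\quad \tau=k-\beta,\quad p_n=\frac{n+2\sigma}{n-2\sigma},\quad p_{n-1}=\frac{n-1+2\sigma}{n-1-2\sigma},$$
with $p_{n-1}=\infty$ if $n\le2\sigma+1$. Thus $p>1$ and $-k\le\tau<k$. Our starting point is the following result of Yang \cite[Theorems 1.1 and 1.7]{Y}.

\begin{thmA}
{\rm(i)} After multiplication by a fixed positive constant, every solution satisfies
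\begin{equation}\label{int}
u(x)=\int_{\R^n}\frac{f(y)}{|x-y|^{2k}}\,dy\quad\text{for }x\ne0,\qquad f(y):=|y|^{-\alpha}u(y)^p.
\end{equation}
{\rm(ii)} If $\alpha\ge0$ and $p\le\frac{n+2\sigma-\alpha}{n-2\sigma}$, every solution is radially symmetric about the origin; for $(\alpha,p)=(0,p_n)$ the singularity is assumed non-removable. If also $\tau\le0$, the solution is radially decreasing.
\end{thmA}

For $\alpha=0$, part (ii) goes back to Caffarelli--Gidas--Spruck \cite{CGS}, Lin \cite{Lin98}, Chen--Li--Ou \cite{CLO05} and Caffarelli--Jin--Sire--Xiong \cite{CJSX}. Its range is the natural one for moving spheres in $\R^n$. Indeed, the Kelvin transform $|x|^{-2k}u(x/|x|^2)$ solves \eqref{int} with $\alpha$ and $\tau$ replaced by
\begin{equation}\label{kelvin}
\tilde\alpha=2k(p_n-p)-\alpha=\alpha-2(p-1)\tau\qquad\text{and}\qquad-\tau,
\end{equation}
and (ii) asks exactly that $\alpha\ge0$ and $\tilde\alpha\ge0$. We know of no wider range for general $\sigma$.

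Our first theorem allows either exponent to be negative. Part of it uses the condition
\begin{equation}\label{P}\tag{P}
\min\{\sigma,|\tau|\}\le2\qquad\text{or}\qquad|\tau|<k\sin(\pi/\sigma).
\end{equation}

\begin{theorem}\label{T1}
Let $p\le p_n$ and $(\alpha,p)\ne(0,p_n)$. Every solution of \eqref{eq} is radially symmetric about the origin in each of the following cases:
\begin{itemize}
\item[$(1)$] $p\le\dfrac{n+2\sigma-2}{n-2\sigma}$;
\item[$(2)$] $\sigma\le2$, or $n\le2\sigma+4$, or $-2\le\alpha\le4$;
\item[$(3)$] \eqref{P} holds.
\end{itemize}
If moreover $\alpha\ge0$, the solution is radially decreasing.
\end{theorem}

Apart from the conformally invariant case $(0,p_n)$, Theorem \ref{T1} contains Theorem A(ii), and it strictly enlarges the range of $p$ for every $\sigma$ and every $\alpha\in(0,2\sigma)$. It also covers H\'enon weights, and it gives monotonicity when $\tau>0$. Above $p_n$ we have the following result.

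\begin{theorem}\label{T2}
Let $\alpha\ge0$, $p_n<p\le p_{n-1}$ and $(\alpha,p)\ne(0,p_{n-1})$. Assume that $\alpha\le4$ (which is automatic if $\sigma\le2$), or $n\le2\sigma+4$, or \eqref{P} holds. Then every solution with
\begin{equation}\label{decay}
u(x)=O(|x|^{-\beta})\qquad\text{as }|x|\to\infty
\end{equation}
is radially symmetric and decreasing. The center is the origin, except possibly when $\alpha=0$ and $u$ is bounded near the origin.
\end{theorem}

Neither $p_n$ nor $p_{n-1}$ can be replaced by a larger exponent.

\begin{theorem}\label{T3}
$(1)$ For every $p>p_n$ there is $\alpha<0$ satisfying \eqref{standing} for which \eqref{eq} has a solution that is not radial about the origin.

$(2)$ For every $p>p_{n-1}$ there is $\alpha\in(0,2\sigma)$ for which \eqref{eq} has a non-radial solution homogeneous of degree $-\beta$. If $n>2\sigma+1$, such solutions also exist for $(\alpha,p)=(0,p_{n-1})$.
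\end{theorem}

\begin{corollary}
Let $\sigma\le2$ or $n\le2\sigma+4$. Fix $p>1$, and let $\alpha$ range over the values allowed by \eqref{standing}. All solutions are radial about the origin for every $\alpha\ne0$ if and only if $p\le p_n$. All solutions satisfying \eqref{decay} are radial about the origin for every $\alpha>0$ if and only if $p\le p_{n-1}$.
\end{corollary}

\begin{remark}\rm
We expect Theorem \ref{T1} to hold with no condition besides $p\le p_n$ and $(\alpha,p)\neq(0,p_n)$, but we have not proved this. What is left open is the part of the region
$$2<\sigma<\tfrac n2-2,\qquad \alpha\notin[-2,4],\qquad p_n-\tfrac2{n-2\sigma}<p\le p_n$$
in which \eqref{P} fails. Condition \eqref{P} enters only through Lemma \ref{phase}. Also, Theorem \ref{T3} does not assert optimality for each fixed $\alpha$.
\end{remark}

The closest earlier results outside the range of Theorem A concern $\sigma=1$. Gidas--Spruck \cite{GS} and Bidaut-V\'eron--V\'eron \cite{BVV} obtained asymptotics and rigidity of homogeneous solutions. Zou \cite{Z} proved the symmetry of entire solutions satisfying \eqref{decay} when $\alpha=0$ and $p_n<p<p_{n-1}$. \'Avila--Brock \cite{AB} treated Hardy weights once the limit at infinity is known. Non-radial examples appear in \cite{DDG,AB}. For $\sigma=1$, much of our results is contained in these works or can be assembled from them. Asymptotics at isolated singularities for fractional and higher order equations are studied in \cite{YZ,HLY}.

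Our proofs work directly with \eqref{int} and have three ingredients. The first is to move spheres inside all the spheres $\{|x|=r\}$ simultaneously, which needs no monotonicity of the weight. This adapts the integral form of moving spheres of Li \cite{Li04}; for moving spheres on a round sphere see \cite{JLX08}. The second is an inequality for level intervals. It is the infinitesimal form of continuous Steiner symmetrization \cite{BLL,Br}, which Carrillo--Hittmeir--Volzone--Yao \cite{CHVY} used to prove the symmetry of steady states. Other comparisons of level intervals underlie the recent Liouville theorems in \cite{OAI,LLZ}. Along parallel lines the inequality gives symmetry. Along rays it excludes blow-up at $p=p_n$ where the gradient of the weight does not vanish, a phenomenon known for $\sigma=1$ from \cite{Lin00}. The third is a bound on the argument of the Mellin symbol, which replaces a monotonicity formula. The passage from asymptotics to symmetry through the decay of the angular part follows the plan of \cite{Z}.

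Section \ref{S2} contains the interval inequality and an a priori estimate. Section \ref{S3} develops moving spheres on $\Sp^{n-1}$, and Section \ref{S4} describes solutions near infinity. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S5}, and Theorem \ref{T3} in Section \ref{S6}.

From now on we work with solutions $u\in C(\R^n\setminus\{0\})$ of \eqref{int}. A nontrivial one has a positive lower bound on bounded sets, and $f\in L^1_{loc}(\R^n)$. Conversely, by Fubini's theorem, a constant multiple of it solves \eqref{eq}.

\section{Level intervals and an a priori estimate}\label{S2}

The goal of this section is the bound $u\le C|x|^{-\beta}$ for $p\le p_n$. We begin with a standard local estimate (compare \cite{JLX17}).

\begin{lemma}\label{local}
Let $w=|\cdot|^{-2k}*g$ with $g\ge0$. Suppose that on $\overline B_3$ the function $w$ is positive and continuous and $g=Qw^p$, where $\|\nabla\log Q\|_{C^2}\le L$ and $Qw^{p-1}\le L$. Then
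$$\sup_{B_2}w\le C\inf_{B_2}w,\qquad \|w\|_{C^2(B_1)}\le Cw(0),\qquad C=C(n,\sigma,p,L).$$
\end{lemma}

\begin{proof}
Put $\delta(x)=3-|x|$ and $N=\sup_{B_3}\delta^{2k}w$. Let $x,x'\in B_3$ and $r=\e\delta(x)$ with $\e\le1/2$. On $B_r(x)$ we have $g\le CN\delta(x)^{-2k}$, and outside it $|y-x'|\le9r^{-1}|y-x|$. Hence
$$\delta(x)^{2k}w(x)\le C\e^{2\sigma}N+C\e^{-2k}w(x').$$
Taking $\e$ small gives the first estimate. Thus $w/w(0)$ is bounded above and below on $B_2$. The potential of the part of $g$ outside a ball has all its derivatives bounded by $Cw$ in a smaller ball. The potential of a compactly supported density gains any order less than $2\sigma$ in the H\"older scale. A finite bootstrap gives the second estimate.
\end{proof}

In particular, positive solutions of \eqref{int} are $C^2$ away from the origin.

We next consider, on $\R\times\Xi$, either of the two kernels
\begin{align}
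H(s,\xi,\xi')&=(s^2+|\xi-\xi'|^2)^{-k},&\Xi&=\R^{n-1},\label{lines}\\
H(s,\xi,\xi')&=(2\cosh s-2\xi\cdot\xi')^{-k},&\Xi&=\Sp^{n-1}.\label{rays}
\end{align}
Both are even in $s$ and strictly decreasing in $|s|$. Let $G\ge0$ and
$$W(s,\xi)=\iint H(s-s',\xi,\xi')G(s',\xi')\,ds'd\xi'.$$
Assume that for a.e.\ $\xi$ the function $W(\cdot,\xi)$ is finite, and $G(\cdot,\xi)$ is $C^1$ and tends to $0$ at $-\infty$.

Let $\I$ be the set of triples $I=(\xi,h,(a,b))$, where $h>0$ and $(a,b)$ is a component of $\{G(\cdot,\xi)>h\}$. Here $-\infty<a<b\le\infty$. Label each component by the first rational it contains, in a fixed enumeration. This equips $\I$ with the $\sigma$-finite measure $\mu$ given by $d\xi\,dh$ times counting measure. Set
$$\A_\lambda=\{I\in\I:\ a+b<2\lambda\}.$$
Since $a<\lambda$ and $G(a,\xi)=h$ on $\A_\lambda$, the one-dimensional area formula gives
\begin{equation}\label{area}
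\int_{\A_\lambda}\varphi(a,\xi)\,d\mu\le\iint_{\{s<\lambda\}}\varphi\,|\partial_sG|\,ds\,d\xi\qquad\text{for }\varphi\ge0.
\end{equation}

\begin{lemma}\label{interval}
If $\int_{\A_\lambda}(W(a,\xi)+W(b,\xi))\,d\mu<\infty$, then
$$\int_{\A_\lambda}\big(W(b,\xi)-W(a,\xi)\big)\,d\mu\ge0.$$
The inequality is strict unless $\mu(\A_\lambda)=0$ or $\mu(\I\setminus\A_\lambda)=0$.
\end{lemma}

\begin{proof}
For $I'=(\xi',h',(a',b'))$ put $W_{I'}(s,\xi)=\int_{a'}^{b'}H(s-s',\xi,\xi')ds'$. By the layer cake formula,
\begin{equation}\label{cake}
W=\int_\I W_{I'}\,d\mu(I').
\end{equation}
Hence $\Gamma(I,I')=W_{I'}(b,\xi)-W_{I'}(a,\xi)$ is integrable on $\A_\lambda\times\I$, and its integral is the quantity in the statement. We may discard the null set $\xi=\xi'$.

Suppose that both intervals are bounded, with half-lengths $r,r'$, and let $c$ be the center of $I'$ minus the center of $I$. Direct integration gives
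$$\Gamma(I,I')=\Psi_c(r-r')-\Psi_c(r+r'),\qquad \Psi_c(x)=\int_{-c}^cH(s+x,\xi,\xi')\,ds.$$
The function $\Psi_c(x)$ is odd in $c$, even in $x$, and strictly decreasing in $|x|$ when $c>0$. So $\Gamma$ is antisymmetric and has the sign of $c$. Its integral over $\A_\lambda\times\A_\lambda$ therefore vanishes, while $\Gamma>0$ if $I\in\A_\lambda$ and $I'\notin\A_\lambda$ is bounded. If $b'=\infty$, then $W_{I'}$ is strictly increasing in $s$, and again $\Gamma>0$.
\end{proof}

\begin{proposition}\label{apriori}
Let $0<\alpha<2\sigma$ and $p\le p_n$. Then every positive solution of \eqref{int} satisfies $u(x)\le C|x|^{-\beta}$ in $\R^n\setminus\{0\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: blow-up.} Suppose not. By the invariance $u\mapsto R^\beta u(R\,\cdot)$, there are solutions $u_i$ and points $|x_i|=1$ with $u_i(x_i)\to\infty$. Let $y_i$ maximize $(\frac12-|x-x_i|)^{2\sigma/(p-1)}u_i(x)$ on $\overline B_{1/2}(x_i)$, and set
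$$e_i=\frac{y_i}{|y_i|},\qquad \e_i=\big(|y_i|^\beta u_i(y_i)\big)^{-\frac{p-1}{2\sigma}}\to0,\qquad w_i(z)=\frac{u_i(y_i+\e_i|y_i|z)}{u_i(y_i)}.$$
Then $w_i(0)=1$, $w_i\le2^{2\sigma/(p-1)}$ on balls exhausting $\R^n$, and
$$w_i=|\cdot|^{-2k}*g_i,\qquad g_i=|e_i+\e_iz|^{-\alpha}w_i^p.$$
By Lemma \ref{local}, along a subsequence $e_i\to e$ and $w_i\to w>0$ locally uniformly.

The contribution of $\R^n\setminus B_R$ to $w_i(z)$ is $1+O(|z|/R)$ times its contribution to $w_i(0)$. Letting $i\to\infty$ and then $R\to\infty$, we get $w=|\cdot|^{-2k}*w^p+c_0$ with a constant $c_0\ge0$. Convergence of the integral forces $c_0=0$. By \cite{Li04,CLO06}, this equation has no positive continuous solution if $1<p<p_n$, and for $p=p_n$ its only such solutions are
$$w(z)=c_1(c_2+|z-z_0|^2)^{-k}.$$
It remains to exclude this case.

\emph{Step 2: intervals on rays.} Now $kp=n-k$. Put $P=z_0+e$ and write $z=P+\exp(s)\xi$ with $\xi\in\Sp^{n-1}$. The functions $W_i=|z-P|^kw_i$ and $G_i=|z-P|^{n-k}g_i$ are related by the kernel \eqref{rays}, and
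$$W_i=q_iG_i^{1/p},\qquad q_i=|e_i+\e_iz|^{\alpha/p}.$$
Moreover, $G_i$ converges locally uniformly to
$$G=|z-P|^{n-k}w^p=c_3\big(\cosh(s-s_0)+c_4\,\xi\cdot e\big)^{-(n-k)},$$
where $s_0$ does not depend on $\xi$. Fix $\lambda>s_0$. Let $\A^i_\lambda$ be the family $\A_\lambda$ of $G_i$, and let $E_i$ be the set of $(s,\xi,h)$ covered by its intervals. Each set $\{G(\cdot,\xi)>h\}$ is an interval centered at $s_0$, and $G$ is strictly monotone on both sides of $s_0$. So if $h<G(s,\xi)$, the component of $\{G_i(\cdot,\xi)>h\}$ containing $s$ converges to this interval. Consequently
\begin{equation}\label{Ei}
\mathbf 1_{E_i}\to\mathbf 1_{\{h<G\}}\quad\text{a.e.}
\end{equation}

For $I\in\A_\lambda^i$ we have $h=G_i(a,\xi)\le C\exp((n-k)a)$, because $g_i\le C$ on $\{s<\lambda\}$. Also $a\le\min\{s,2\lambda-s\}$ for $s\in[a,b]$. Thus
\begin{equation}\label{hbound}
h\le C\exp(-(n-k)|s|)\qquad\text{for }s\in[a,b],
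\end{equation}
with $C$ independent of $i$. Since $\alpha<n-k$, it follows that $W_i=q_ih^{1/p}$ is bounded at the endpoints. By \eqref{area}, $\mu(\A_\lambda^i)<\infty$. Lemma \ref{interval} applies, and after division by $\alpha\e_i/p$ it gives
\begin{equation}\label{force}
0\le\iiint_{E_i}h^{1/p}\,|e_i+\e_iz|^{\frac\alpha p-2}(e_i+\e_iz)\cdot(z-P)\,dh\,ds\,d\xi .
\end{equation}

\emph{Step 3: the limit.} By \eqref{hbound}, $\int\mathbf 1_{E_i}h^{1/p}dh\le C\exp(-n|s|)$. As $ds\,d\xi=|z-P|^{-n}dz$, the region $|z|\ge1/(2\e_i)$ contributes to \eqref{force}, in absolute value, at most
$$C\int_{|z|\ge\frac1{2\e_i}}|z|^{1-2n}|e_i+\e_iz|^{\frac\alpha p-1}dz\le C\e_i^{n-1}\to0.$$
On the remaining region \eqref{hbound} provides an integrable majorant, since $\exp(s-n|s|)\in L^1(\R)$. By \eqref{Ei} and dominated convergence,
$$0\le\int_{\R^n}w^{p+1}\,e\cdot(z-P)\,dz=e\cdot(z_0-P)\int_{\R^n}w^{p+1}dz<0.$$
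This contradiction completes the proof.
\end{proof}

\section{Moving spheres on $\Sp^{n-1}$}\label{S3}

In this section we prove two rigidity statements by comparing values on a single sphere. Put $d=n-1$. For a positive function $\phi$ on $\Sp^d$ define
$$[\phi]=\sup_{\omega\ne\omega'}\frac{|\phi(\omega)-\phi(\omega')|}{\sqrt{\phi(\omega)\phi(\omega')}\,|\omega-\omega'|}
=\sup_{\omega\ne\omega'}\frac{2\sinh\frac12|\log\phi(\omega)-\log\phi(\omega')|}{|\omega-\omega'|}.$$
By the convexity of $\sinh$ on $[0,\infty)$,
\begin{equation}\label{power}
[\phi^\gamma]\le\gamma[\phi]\qquad\text{for }0<\gamma\le1.
\end{equation}
For $\Lambda>0$ let $E_\Lambda(r)=\exp(2\operatorname{arsinh}(\Lambda r/2))$. Then $[\phi]\le\Lambda$ means that
$$\phi(\omega')\le E_\Lambda(|\omega-\omega'|)\,\phi(\omega)\qquad\text{for all }\omega,\omega'.$$

Let $0<\kappa<d/2$. We call a positive nonincreasing $\Phi\in C^1(0,\infty)$ \emph{$\kappa$-admissible} if $D^\kappa\Phi(D)$ and $D^{\kappa+1}|\Phi'(D)|$ are nondecreasing in $D$.

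\begin{lemma}\label{sphere}
Let $\Phi$ be $\kappa$-admissible, $F>0$, and $\phi(\omega)=\int_{\Sp^d}\Phi(|\omega-\eta|^2)F(\eta)\,d\eta$. If $[F^{1/(d-\kappa)}]\le\Lambda$, then $[\phi^{1/\kappa}]\le\Lambda$.
\end{lemma}

\begin{proof}
Let $\varrho=1/\Lambda$ and $P\in\R^n$ with $|P|^2=1+\varrho^2$. The inversion $\omega\mapsto\omega^*$ in $\partial B_\varrho(P)$ preserves $\Sp^d$ and has conformal factor $J(\omega)=\varrho^2/|\omega-P|^2$. On $\Sigma=\{\omega\in\Sp^d:J<1\}$ we have $|\omega-\omega^*|=\varrho(J^{-1/2}-J^{1/2})$, that is, $J^{-1}=E_\Lambda(|\omega-\omega^*|)$. Every ordered pair of distinct points is of the form $(\omega,\omega^*)$ with $\omega\in\Sigma$: take $P$ on the line through them, beyond the second point. So it suffices to show that $J(\omega)^\kappa\phi(\omega^*)\le\phi(\omega)$ on $\Sigma$. By hypothesis,
$$F^*(\eta):=J(\eta)^{d-\kappa}F(\eta^*)\le F(\eta)\qquad\text{on }\Sigma.$$

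For $\omega,\eta\in\Sigma$ write $J=J(\omega)$, $J'=J(\eta)$, $D=|\omega-\eta|^2$ and
$$D^*=D+\varrho^2(1/J-1)(1/J'-1)\ge D.$$
Then $|\omega^*-\eta^*|^2=JJ'D$, $|\omega^*-\eta|^2=JD^*$ and $|\omega-\eta^*|^2=J'D^*$. With $\Phi_c(D)=c^\kappa\Phi(cD)$, a change of variables on $\Sp^d\setminus\Sigma$ gives
$$\phi(\omega)-J^\kappa\phi(\omega^*)=\int_\Sigma\Big\{\big(\Phi_1(D)-\Phi_J(D^*)\big)F-\big(\Phi_{JJ'}(D)-\Phi_{J'}(D^*)\big)F^*\Big\}d\eta.$$
Admissibility says that $\Phi_c$ and $|\Phi_c'|$ are nondecreasing in $c$. Therefore
$$\Phi_{JJ'}(D)-\Phi_{J'}(D^*)\le\Phi_{J'}(D)-\Phi_{J'}(D^*)\le\Phi_1(D)-\Phi_1(D^*)\le\Phi_1(D)-\Phi_J(D^*).$$
The integrand is thus at least $(\Phi(D)-\Phi(D^*))(F-F^*)\ge0$.
\end{proof}

Set $v(t,\omega)=e^{\beta t}u(e^t\omega)$. Equation \eqref{int} becomes
\begin{equation}\label{cyl}
v=Tv^p,\qquad Tg(t,\omega):=\int_\R\int_{\Sp^d}e^{\tau s}K(s,\omega\cdot\eta)\,g(t+s,\eta)\,d\eta\,ds,
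\end{equation}
where
$$K(s,\omega\cdot\eta)=(2\cosh s-2\omega\cdot\eta)^{-k}=(\ell^2+|\omega-\eta|^2)^{-k},\qquad \ell=2\sinh(s/2).$$

\begin{proposition}\label{fiber}
If $p\le\frac{n+2\sigma-2}{n-2\sigma}$, every bounded positive solution of \eqref{cyl} is independent of $\omega$.
\end{proposition}

\begin{proof}
Take $\kappa=k$. The assumption reads $1<p\le(d-\kappa)/\kappa$, so $\kappa<d/2$. By Lemma \ref{local}, $\nabla\log v$ is bounded. Hence $\Lambda=\sup_t[v(t,\cdot)^{1/\kappa}]$ is finite. Suppose that $\Lambda>0$. By \eqref{power}, $[v(t,\cdot)^{p/(d-\kappa)}]\le\Lambda$ for all $t$.

Write $v=v_1+v_2$, where $v_1$ and $v_2$ are the contributions of $|\ell|\le L$ and $|\ell|>L$ to \eqref{cyl}. Abbreviate $E=E_\Lambda(|\omega-\omega'|)$. Each function $(\ell^2+D)^{-k}$ is $\kappa$-admissible. Applying Lemma \ref{sphere} and integrating in $s$, we get
\begin{equation}\label{v1}
v_1(t,\omega')\le E^\kappa v_1(t,\omega).
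\end{equation}
For $|\ell|>L$ the quotient $K(s,\omega'\cdot\eta)/K(s,\omega\cdot\eta)$ is at most $(1+2|\omega-\omega'|/L^2)^k$. Since $\log E_\Lambda(r)\ge c\,r$ on $[0,2]$, we can fix $L$ so large that
\begin{equation}\label{v2}
v_2(t,\omega')\le E^{\kappa/2}v_2(t,\omega).
\end{equation}
The bound on $\nabla\log v$ gives $v_1\le Cv^p\le C'v_2$. So $v_2\ge cv$ for a constant $c\in(0,1)$, and
$$\frac{v(t,\omega')}{v(t,\omega)}\le(1-c)E^\kappa+cE^{\kappa/2}\le E^{\gamma\kappa}$$
for some constant $\gamma<1$. The last step uses $1\le E\le E_\Lambda(2)$ and the convexity of $x\mapsto\log((1-c)e^x+ce^{x/2})$. Thus $[v(t,\cdot)^{1/(\gamma\kappa)}]\le\Lambda$ for all $t$, and \eqref{power} gives $\Lambda\le\gamma\Lambda$, a contradiction.
\end{proof}

On functions independent of $t$, the operator $T$ has the kernel $\Phi(|\omega-\eta|^2)$, where
\begin{equation}\label{Phi}
\Phi(D)=\int_\R m(\ell)(\ell^2+D)^{-k}d\ell,\qquad m(\ell)=\frac{\cosh\tau s}{\cosh(s/2)}.
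\end{equation}
Let $M_j(\tau)$ be its eigenvalue on spherical harmonics of degree $j$.

\begin{proposition}\label{homog}
Let $\tau\ge1/2$, $p\le p_{n-1}$ and $(\tau,p)\ne(1/2,p_{n-1})$. Then the only positive solution of \eqref{cyl} independent of $t$ is the constant $A=M_0(\tau)^{-1/(p-1)}$. Moreover,
\begin{equation}\label{gap}
pM_1(\tau)<M_0(\tau).
\end{equation}
\end{proposition}

\begin{proof}
Now take $\kappa=k-\frac12=\frac d2-\sigma>0$, so that $(d-\kappa)/\kappa=p_{n-1}$. We have
$$D^\kappa\Phi(D)=\int_\R\frac{m(\ell\sqrt D)}{(1+\ell^2)^k}d\ell,\qquad D^{\kappa+1}|\Phi'(D)|=k\int_\R\frac{m(\ell\sqrt D)}{(1+\ell^2)^{k+1}}d\ell.$$
Thus any weight $m\ge0$, $m\not\equiv0$, that is nondecreasing in $|\ell|$ gives a $\kappa$-admissible kernel. The weight in \eqref{Phi} has this property because $\tau\ge1/2$.

Suppose that $\Lambda=[v^{1/\kappa}]>0$. Lemma \ref{sphere} and \eqref{power} give $\Lambda\le(p/p_{n-1})\Lambda$. So $p=p_{n-1}$, hence $\tau>1/2$ and $m$ is strictly increasing in $|\ell|$. Split $v=v_1+v_2$ according to
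$$m=\min\{m,m(L)\}+(m-m(L))_+.$$
Then \eqref{v1} holds, \eqref{v2} holds for large $L$, and $v_2\ge cv$ by compactness. We reach the same contradiction as before.

For \eqref{gap}, put $\rho=\omega\cdot\eta$ and $D=2-2\rho$. On the sphere, $-\Delta\rho=d\rho$ and $|\nabla\rho|^2=1-\rho^2$. We may integrate by parts, because $\Phi=O(D^{-\kappa})$ near $D=0$ and $2\kappa<d$. Using $D|\Phi'|\le\kappa\Phi$, we find
$$d\,M_1(\tau)=d\int_{\Sp^d}\rho\,\Phi\,d\eta=\int_{\Sp^d}(1+\rho)D|\Phi'(D)|\,d\eta\le\kappa\big(M_0(\tau)+M_1(\tau)\big).$$
Hence $p_{n-1}M_1\le M_0$. The inequality is strict if $\tau>1/2$, since $D^\kappa\Phi$ is then strictly increasing.
\end{proof}

\section{Asymptotic behavior near infinity}\label{S4}

In this section we show that under \eqref{P} the function $v$ converges as $t\to+\infty$, and we estimate its angular derivatives. For a spherical harmonic $Y$ of degree $j$ and $|\operatorname{Re}z|<k$,
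$$\int_\R\int_{\Sp^d}e^{zs}K(s,\omega\cdot\eta)Y(\eta)\,d\eta\,ds=M_j(z)Y(\omega),$$
where, with $c_{n,\sigma}>0$,
\begin{equation}\label{symbol}
M_j(z)=c_{n,\sigma}\frac{\Gamma(\frac{k+j-z}2)\,\Gamma(\frac{k+j+z}2)}{\Gamma(\frac{k+j-z}2+\sigma)\,\Gamma(\frac{k+j+z}2+\sigma)}.
\end{equation}
This is the classical formula for the Riesz potential of $|x|^{z-k-2\sigma}Y(x/|x|)$; see \cite[Chapter IV, Theorem 4.1]{SW}. For $j=0,1$ we have
$$M_j(z)=\int_\R e^{zs}K_j(s)\,ds,\qquad K_j(s)=\int_{\Sp^d}K(s,\omega\cdot\eta)(\omega\cdot\eta)^j\,d\eta.$$
The functions $K_0,K_1$ are even and positive. So for real $z$, both $M_0(z)$ and $M_1(z)$ are strictly increasing in $|z|$.

\begin{lemma}\label{phase}
If $\tau>0$ and \eqref{P} holds, then $\nu\operatorname{Im}M_j(\tau+i\nu)>0$ for all $j\ge0$ and all real $\nu\ne0$.
\end{lemma}

\begin{proof}
By conjugation we may take $y=\nu/2>0$. Put
$$x_0=\frac{k+j-\tau}2,\qquad \varphi(x)=\frac y{x^2+y^2},\qquad S(x)=\sum_{l\ge0}|\varphi'(x+l)|.$$
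Since $\operatorname{Im}(\Gamma'/\Gamma)(x+iy)=\sum_{l\ge0}\varphi(x+l)$, formula \eqref{symbol} shows that an argument of $M_j(\tau+i\nu)\neq0$ is
$$\vartheta=\int_0^\tau\!\!\int_0^\sigma S(x_0+r+s)\,ds\,dr>0.$$
We must show that $\vartheta<\pi$. We claim that
\begin{equation}\label{mathieu}
\int_0^aS(x+s)\,ds\le\max\{a,1\}\,\varphi(x)\qquad\text{for }a,x>0.
\end{equation}
The integral over $[0,1]$ equals $\varphi(x)$. For $X>1$ we use the telescoping bound familiar from Mathieu's inequality:
$$|\varphi'(X)|\le\frac{2Xy}{(X^2+y^2)^2-X^2}=\frac y{X(X-1)+y^2}-\frac y{X(X+1)+y^2}.$$
It gives $S(X)\le y/(X(X-1)+y^2)\le\varphi(x)$ for $X\ge x+1$, and \eqref{mathieu} follows.

Apply \eqref{mathieu} in either variable and use $\int_{x_0}^\infty\varphi<\pi/2$. This gives $\vartheta<\pi$ when $\min\{\sigma,\tau\}\le2$. Otherwise $\sigma>2$ and $\tau<k\sin(\pi/\sigma)$, and
\[\vartheta\le\sigma\Big(\arctan\frac{x_0+\tau}y-\arctan\frac{x_0}y\Big)\le\sigma\arcsin\frac\tau{2x_0+\tau}\le\sigma\arcsin\frac\tau k<\pi.\qedhere\]
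\end{proof}

\begin{proposition}\label{asym}
Assume \eqref{P} and the hypotheses of Proposition \ref{homog}. Let $u$ be a positive solution of \eqref{int} satisfying \eqref{decay}. Then as $t\to+\infty$, uniformly in $\omega$, one of the following holds:
\begin{itemize}
\item[{\rm(a)}] $v=O(e^{-\tau t})$;
\item[{\rm(b)}] $v\to A$, $\ \partial_tv\to0$ and $|\nabla_\omega v|=o(e^{-t})$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{local}, $v$ is bounded in $C^2$ on $\{t\ge0\}$. Put $F=v^p$. For $|s|\ge1$ we have $K\le Ce^{-k|s|}$ and $|\nabla_\omega K|\le Ce^{-(k+1)|s|}$. Also
$$\iint_{\{t<t_0\}}e^{(k+\tau)t}F=\int_{|x|<e^{t_0}}f<\infty.$$
Hence, for each fixed $t_0$, the function $v^{t_0}=T(F\mathbf 1_{\{t<t_0\}})$ satisfies
\begin{equation}\label{past}
v^{t_0}+e^t|\nabla_\omega v^{t_0}|\le Ce^{-(k+\tau)t}\qquad\text{for }t\ge t_0+1.
\end{equation}

\emph{Step 1: $v$ tends to $0$ or to $A$.} Let $\chi$ be smooth and nondecreasing, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Put $\chi_N(t)=\chi(t)\chi(N-t)$ and $G=\chi_NF$. On the support of $\chi_N$, \eqref{past} and the exponential decay of $e^{\tau s}K$ give
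$$|v-TG|\le C(e^{-ct}+e^{-c(N-t)}).$$
Therefore, uniformly in $N$,
$$\iint\partial_tG\;TG=\iint v\,\partial_tG+O(1)=\frac p{p+1}\iint\chi_N\,\partial_t(v^{p+1})+O(1)=O(1).$$
Let $Y$ run over a real orthonormal basis of spherical harmonics, and write $G_Y(t)=\int G(t,\cdot)Y$. By Plancherel's theorem,
$$\sum_Y\int_\R\nu\operatorname{Im}M_{\deg Y}(\tau+i\nu)\,|\widehat{G_Y}(\nu)|^2d\nu\le C.$$
Fix $Y$, and fix $\zeta$ with $\hat\zeta\in C_c^\infty(\R\setminus\{0\})$. By Lemma \ref{phase}, $\|\zeta*G_Y\|_{L^2}$ is bounded independently of $N$. Letting $N\to\infty$, we obtain $\zeta*(\chi F_Y)\in L^2(\R)$.

Let $V$ be any locally uniform limit of $v(t_i+\cdot,\cdot)$ with $t_i\to+\infty$. Then $\zeta*(V^p)_Y=0$ for all such $\zeta$ and $Y$. So the bounded function $(V^p)_Y$ has Fourier transform supported at $0$, and it is constant. Thus $V$ is independent of $t$. It solves \eqref{cyl} by \eqref{past} and dominated convergence. Proposition \ref{homog} gives $V\equiv0$ or $V\equiv A$. By continuity in $t$, $v$ converges uniformly to one of these two constants. The $C^2$ bound then gives $\partial_tv\to0$.

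\emph{Step 2: the rates.} We use the following fact, which is proved by iterating the inequality. Suppose that $\psi\ge0$ is bounded, $N\ge0$, and
\begin{equation}\label{renew}
\psi(t)\le Ce^{-\gamma t}+\int_{t_0-t}^\infty N(s)\psi(t+s)\,ds\quad(t\ge t_0),\qquad \int_\R N<1,\quad \int_\R Ne^{-\gamma s}<1.
\end{equation}
Then $\psi=O(e^{-\gamma t})$. On $[t_0,t_0+1]$ the first inequality can always be arranged by enlarging $C$.

If $v\to0$, then \eqref{cyl} and \eqref{past} give \eqref{renew} with $\psi(t)=\max v(t,\cdot)$, $\gamma=\tau$ and $N=\e e^{\tau s}K_0$, for $\e$ small and $t_0$ large. This is (a).

If $v\to A$, let $\psi(t)$ be the Lipschitz constant of $v(t,\cdot)$ for the chordal distance. Given $\omega\ne\omega'$, put $\theta=(\omega-\omega')/|\omega-\omega'|$, and let $\eta'$ be the reflection of $\eta$ in $\theta^\perp$. The function $\mathcal K(\eta)=K(s,\omega\cdot\eta)-K(s,\omega'\cdot\eta)$ is odd under this reflection and positive for $\eta\cdot\theta>0$. So for Lipschitz $g$,
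$$\int_{\Sp^d}\mathcal K g=\int_{\eta\cdot\theta>0}\mathcal K(\eta)\big(g(\eta)-g(\eta')\big)\le\operatorname{Lip}(g)\int_{\Sp^d}\mathcal K(\eta)\,\eta\cdot\theta=\operatorname{Lip}(g)K_1(s)|\omega-\omega'|.$$
For large $t$ we have $\operatorname{Lip}F(t,\cdot)\le(p/M_0(\tau)+\e)\psi(t)$. Together with \eqref{past}, this gives the first inequality in \eqref{renew} with
$$N=\big(p/M_0(\tau)+\e\big)e^{\tau s}K_1(s)$$
and any $\gamma\le k+\tau+1$. Since $|\tau-1|\le\tau$, \eqref{gap} gives $pM_1(\tau-1)\le pM_1(\tau)<M_0(\tau)$. Hence the two integral conditions in \eqref{renew} hold for small $\e$ and some $\gamma>1$. This proves (b).
\end{proof}

\section{Radial symmetry of solutions}\label{S5}

We first establish a symmetry theorem for the integral equation, and then deduce Theorems \ref{T1} and \ref{T2}.

\begin{theorem}\label{T5}
Let $\alpha\ge0$, $\tau\ge0$, $p\le p_{n-1}$ and $(\alpha,p)\ne(0,p_{n-1})$, and assume \eqref{P}. Then every positive solution of \eqref{int} satisfying \eqref{decay} is radially symmetric and decreasing. The center is the origin, except possibly when $\alpha=0$ and $u$ is bounded near the origin.
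\end{theorem}

\begin{proof}
In the exceptional case $u$ extends to a continuous solution on $\R^n$, and we translate it so that its maximum is at the origin. In all other cases $f$ is unbounded near the origin.

Choose any orthonormal coordinates $x=(s,\xi)\in\R\times\R^{n-1}$ and any $\lambda<0$. We use the kernel \eqref{lines} with $G=f$ and $W=u$. For $I\in\A_\lambda$ we have $|b|<|a|$, and $u=(h|x|^\alpha)^{1/p}$ at both endpoints. Therefore
\begin{equation}\label{sign}
u(b,\xi)\le u(a,\xi)\qquad\text{on }\A_\lambda.
\end{equation}

\emph{Step 1: $\int_{\A_\lambda}u(a,\xi)\,d\mu<\infty$.} By \eqref{decay} and Lemma \ref{local},
$$u|\nabla f|\le C|x|^{-2\sigma-1}u^2=C|x|^{2\tau-1-n}v^2\qquad\text{for }|x|\ge|\lambda|.$$
If $\tau<1/2$, the claim follows from \eqref{area}. If $\tau\ge1/2$, Proposition \ref{asym} applies, because $(\tau,p)=(1/2,p_{n-1})$ would mean $\alpha=0$. In case (a) the claim again follows from \eqref{area}.

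In case (b) it suffices, by \eqref{area}, to show that the left endpoints $x=(a,\xi)$ of the intervals in $\A_\lambda$ lie in a bounded set. Let $y=(b,\xi)$, so that $f(y)=f(x)$. Since $f\to0$ at infinity and $f$ is bounded below on bounded sets, $|y|$ is large when $|x|$ is. From $|x|^2-|y|^2=-(a+b)(b-a)>2|\lambda||x-y|$ we get
$$\log\frac{|x|}{|y|}\ge\frac{|\lambda||x-y|}{|x|^2}.\qquad\text{Also}\qquad\Big|\frac x{|x|}-\frac y{|y|}\Big|\le\frac{2|x-y|}{|x|}.$$
Recall that $f=|x|^{-\beta-2\sigma}v^p$. Compare both $f(y)$ and $f(x)$ with $f(|x|y/|y|)$. By (b), for large $|x|$,
$$0=\log\frac{f(y)}{f(x)}\ge\sigma\log\frac{|x|}{|y|}-o(|x|^{-1})\Big|\frac x{|x|}-\frac y{|y|}\Big|\ge\big(\sigma|\lambda|-o(1)\big)\frac{|x-y|}{|x|^2}>0.$$
This is impossible, and the claim is proved.

\emph{Step 2: conclusion.} By Step 1, \eqref{sign} and Lemma \ref{interval}, either $\A_\lambda$ or its complement is $\mu$-null.

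Suppose that the complement is null. Then almost every interval has its center to the left of $\lambda$, so $f(\cdot,\xi)$ is nonincreasing on $[\lambda,\infty)$ for a.e.\ $\xi$. Hence $f$ is bounded near the origin, and we are in the exceptional case. But \eqref{cake} then gives $u(0,0)<u(\lambda,0)$, although the maximum is at the origin.

Thus $\mu(\A_\lambda)=0$ for all $\lambda<0$. Almost every interval has a nonnegative center, and so $\partial_sf\ge0$ in $\{s<0\}$. As the coordinates are arbitrary, $\theta\cdot\nabla f(x)\ge0$ whenever $\theta\cdot x<0$. This means that $\nabla f(x)$ is a nonpositive multiple of $x$. So $f$ is radial and nonincreasing, and by \eqref{cake} its potential $u$ is radial and strictly decreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorem A(i) we may assume that $u$ is a positive solution of \eqref{int}.

We first check that (2) implies (1) or \eqref{P}. If $\sigma\le2$ or $k\le2$, then \eqref{P} holds. Suppose that $\sigma>2$, $-2\le\alpha\le4$ and (1) fails. By \eqref{kelvin}, $\alpha+\tilde\alpha<2$, so $\bar\alpha=\max\{\alpha,\tilde\alpha\}\le4$. Since $p-1\le2\sigma/k$,
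$$|\tau|=k-\frac{2\sigma-\bar\alpha}{p-1}\le\frac{k\bar\alpha}{2\sigma}\le\frac{2k}\sigma<k\sin\frac\pi\sigma.$$

Conditions (1) and \eqref{P}, and radial symmetry, are invariant under the Kelvin transform. So we may assume $\tau\ge0$. Then \eqref{kelvin} gives $\alpha=k(p_n-p)+(p-1)\tau$, which is positive because the conformally invariant case is excluded.

If originally $p=\frac{n-\alpha}{n-2\sigma}$, the transform produces $\alpha=2\sigma$, and there is no positive solution. Indeed, $u\ge c$ on $B_1\setminus\{0\}$ and \eqref{int} give $u(x)\ge c'\log(1/|x|)$ there. On the other hand, $m_r=\min_{r\le|x|\le2r}u$ satisfies $m_r\ge c''m_r^p$ with $c''$ independent of $r$, so $m_r$ is bounded.

Hence $0<\alpha<2\sigma$, and $v$ is bounded by Proposition \ref{apriori}. Symmetry follows from Proposition \ref{fiber} under (1), and from Theorem \ref{T5} under \eqref{P}.

Finally, consider the original solution when $\alpha\ge0$. It is decreasing by Theorem A(ii) if $\tau<0$, and by Theorem \ref{T5} if $\tau\ge0$ and \eqref{P} holds. If \eqref{P} fails, then $\sigma>2$ and $|x|^{-2k}$ is superharmonic. The radial function $u$ is then superharmonic in $\R^n$, hence decreasing.
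\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Here $\tau>0$. By Theorems A(i) and \ref{T5} it suffices to verify \eqref{P}, which is clear if $n\le2\sigma+4$. Let $\alpha\le4$, $\sigma>2$ and $\tau>2$, and put $s=2/\sigma<1$. From $p\le p_{n-1}$ we get $\beta\ge(1-s)(k-\frac12)$, that is, $\tau\le sk+\frac{1-s}2$. As $\tau>2$, this forces $sk>3/2$. Consequently
$$\tau<ks\Big(1+\frac{1-s}3\Big)<ks\Big(1+\Big(\frac\pi2-1\Big)(1-s)\Big)\le k\sin\frac{\pi s}2.$$
The last inequality holds because $s^{-1}\sin\frac{\pi s}2=\int_0^{\pi/2}\cos(sx)\,dx$ is concave on $[0,1]$.
\end{proof}

\section{Existence of non-radial solutions}\label{S6}

The examples in this section come from the Kelvin transform and from a standard bifurcation argument.

\begin{proof}[Proof of Theorem \ref{T3}]
(1) For $\alpha=0$ and $p>p_n$, equation \eqref{eq} has a bounded positive continuous solution on $\R^n$ by \cite[Theorem 1.5]{Y}. A constant multiple of it satisfies \eqref{int}, so it is not constant. Hence one of its translates is not radial about the origin. The Kelvin transform of this translate is a non-radial solution with $\tilde\alpha=2k(p_n-p)<0$, and \eqref{standing} holds because $|\tau|<k$.

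(2) We look for nonconstant solutions of \eqref{cyl} independent of $t$. If $(\alpha,p)=(0,p_{n-1})$, then $\tau=1/2$ and \eqref{Phi} gives $\Phi(D)=cD^{-\kappa}$ with $\kappa=k-\frac12$. Let $J$ be the conformal factor in the proof of Lemma \ref{sphere}. The substitution $\eta\mapsto\eta^*$ shows that $T(J^{d-\kappa})$ is a constant multiple of $J^\kappa$. So a multiple of $J^\kappa$ is a nonconstant solution.

Now fix $p>p_{n-1}$. As $\alpha$ runs over $(0,2\sigma)$, $\tau$ runs over $(\tau_0,k)$, where $\tau_0=k-\frac{2\sigma}{p-1}>\frac12$. By \eqref{symbol},
$$\frac{M_1(\tau_0-1)}{M_0(\tau_0)}=\frac{k-\tau_0}{k-\tau_0+2\sigma}=\frac1p.$$
Since $|\tau_0-1|<\tau_0$, the analytic function $pM_1-M_0$ is positive at $\tau_0$. It tends to $-\infty$ as $\tau\to k$. So it changes sign at an isolated zero $\tau_1\in(\tau_0,k)$.

Consider the equation $\phi=M_0(\tau)^{-1}T\phi^p$ near $\phi=1$, in the space of continuous functions on $\Sp^d$ depending only on $\omega_1$. The right side is a compact map. Its linearization at $1$ has the eigenvalues $pM_j(\tau)/M_0(\tau)$, $j\ge0$. By \eqref{symbol} they are strictly decreasing in $j$, hence simple. Exactly one of them crosses $1$ at $\tau_1$, so the Leray--Schauder index of the solution $1$ changes there. Therefore there are solutions $\phi\ne1$ arbitrarily close to $1$, with $\tau$ arbitrarily close to $\tau_1$. They are positive and nonconstant, and $u=A|x|^{-\beta}\phi(x/|x|)$ solves \eqref{int}.
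\end{proof}

\end{document}
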